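\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\title{Short proofs for super-minimally $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-connected graph is super-minimally $k$-connected when none of its proper subgraphs is $k$-connected. Ge proved that a super-minimally $3$-connected graph on $n$ vertices has at least $(n+3)/2$ vertices of degree three. We give a short, self-contained proof of this theorem in its stronger form, for graphs that are both minimally and critically $3$-connected. The proof rests on one counting lemma, which also shows that, for every $k\geq 2$, at least half of the vertices of a super-minimally $k$-connected graph have degree $k$. In addition, we give a short proof of Ge's theorem that a super-minimally $3$-connected graph has at most $2n-2$ edges, with equality only for wheels.
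\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and undefined terms are as in~\cite{BM}. Let $G$ be a $k$-connected graph. We call $G$ {\it minimally $k$-connected} if deleting any one edge destroys $k$-connectivity, and {\it critically $k$-connected} if deleting any one vertex does so. Following Ge~\cite{Ge}, we call $G$ {\it super-minimally $k$-connected} if it is the only $k$-connected subgraph of itself. The last property implies the other two. Kriesell~\cite{Kriesell} surveys the first two classes, and Ge and Oxley~\cite{GO} study a matroid version of the third.

\subsection{Minimum number of degree-$k$ vertices}

Halin~\cite{Halin} showed that a minimally $3$-connected graph on $n$ vertices has at least $(2n+6)/5$ vertices of degree three. Mader~\cite[Theorem~17]{Mader-survey} extended this as follows.

\begin{theorem}\label{thm:Mader}
Let $k\geq 2$. In a minimally $k$-connected graph on $n$ vertices, the number of vertices of degree $k$ is at least $\frac{(k-1)n+2k}{2k-1}$.
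\end{theorem}

Ge~\cite[Theorem~1.7]{Ge} improved Halin's bound to $(n+3)/2$ for super-minimally $3$-connected graphs, and found infinitely many such graphs attaining the new bound. He obtained it from the following stronger statement~\cite[Theorem~4.2]{Ge}. Our main purpose is to give a simpler proof of this statement.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices that is both minimally and critically $3$-connected. Then at least $\frac{n+3}{2}$ vertices of $G$ have degree three. In particular, this holds when $G$ is super-minimally $3$-connected.
\end{theorem}

Let $X$ be the set of vertices of degree at least four. As in~\cite{Ge}, we sum the degrees over $X$. The difficulty is to control the edges inside $X$ and the degree-$3$ vertices whose neighbors all lie in $X$. Ge's proof, the only earlier one we know, uses theorems of Halin and Mader to contract the edges inside $X$. It then proves by induction that a dense bipartite graph contains one of two configurations, excludes each of them, and treats separately the cases in which $G[X]$ has at most two components. We replace all of these steps by Lemma~\ref{lem:count}, which counts the edges and the vertices in question together, directly in $G$. The proof uses no induction, no contraction, and no earlier theorem.

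The technique behind that lemma is standard. Uncrossing minimum cuts and passing to a minimal side goes back to Mader's work on fragments; see~\cite{Kriesell}. Keeping to sides that are small, or that avoid a fixed root, is familiar from connectivity augmentation~\cite{CJN,Jordan}. For edges alone, Lemma~\ref{lem:count} gives a weak form of Mader's theorem~\cite{Mader-forest} that $G[X]$ is a forest. What we add is that the vertices can be included in the same count.

The lemma holds for every $k$, and it gives the following result on the way to Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:allk}
Let $k\geq 2$. If $G$ is both minimally and critically $k$-connected, then at least half of the vertices of $G$ have degree $k$.
\end{theorem}

Thus the coefficient $\frac{k-1}{2k-1}$ in Theorem~\ref{thm:Mader} can be raised for super-minimally $k$-connected graphs for every $k$, as predicted in~\cite[Conjecture~1]{Ge}. That conjecture also compares this class with the uniformly $k$-connected graphs, a comparison that we do not pursue.

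\subsection{Maximum number of edges}

The second main result of~\cite{Ge} is the following bound, which is Theorem~1.10 there.

\begin{theorem}\label{thm:edges}
A super-minimally $3$-connected graph on $n$ vertices has at most $2n-2$ edges. It has exactly $2n-2$ edges if and only if it is a wheel.
\end{theorem}

Here $K_4$ counts as a wheel. The original proof uses bridging, enhanced deletion, three kinds of cleaving, and a lemma on bipartite graphs. In Section~\ref{sec:edges}, we give a proof that needs only one reduction, applied to a triangle.

\section{Preliminaries}

Throughout Sections 2--4, $k\geq 2$ and $G$ is a $k$-connected graph with vertex set $V$, where $|V|=n$. We write
\begin{itemize}
\item $X$ for the set of vertices of degree greater than $k$;
\item $Y$ for the set of vertices of degree $k$;
\item $F$ for the set of edges with both ends in $X$; and
\item $T$ for the set of vertices in $Y$ whose neighbors all lie in $X$.
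\end{itemize}

\subsection{Neighborhoods}

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$, and let $N[A]=A\cup N(A)$. We need three elementary facts.

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be subsets of $V$.
\begin{enumerate}[(i)]
\item If $A\neq\emptyset$ and $|V-A|\geq k$, then $|N(A)|\geq k$.
\item $|N(A\cap B)|+|N(A\cup B)|\leq |N(A)|+|N(B)|$.
\item If $K\subseteq A$ and $W\subseteq N(A)$, and no vertex of $W$ has a neighbor in $A-K$, then $N(A-K)\subseteq (N(A)-W)\cup K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the set $N(A)$ either equals $V-A$ or is a vertex cut. For (ii), we have $N[A\cap B]\subseteq N[A]\cap N[B]$ and $N[A\cup B]=N[A]\cup N[B]$. This proves the inequality for closed neighborhoods, and we subtract $|A\cap B|+|A\cup B|=|A|+|B|$. Part (iii) is immediate.
\end{proof}

\subsection{Exits}

A set $A\subseteq V$ can have {\it exits} of two kinds, and each exit has a {\it head}.
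\begin{enumerate}[(i)]
\item A vertex $h\in Y\cap N(A)$ is an exit of $A$ if all of its neighbors in $A$ lie in $X$. Its head is $h$.
\item An edge $xh\in F$ is an exit of $A$ if $h\in N(A)$ and $x$ is the only neighbor of $h$ in $A$. Its head is $h$.
\end{enumerate}
In both cases, the head lies in $N(A)$, and its neighbors in $A$ lie in $X$. Distinct exits of $A$ have distinct heads. Moreover, an exit of $A$ is an exit of every subset of $A$ that contains a neighbor of its head.

The next lemma is the only point in the proofs of Theorems~\ref{thm:main} and~\ref{thm:allk} at which minimality and criticality are used.

\begin{lemma}\label{lem:sides}
Suppose $G$ is minimally and critically $k$-connected, and let $f\in F\cup T$. Then $f$ is an exit of each of two disjoint sets $A$ and $B$ such that
\begin{enumerate}[(i)]
\item $|N(A)|=|N(B)|=k$;
\item $|A|\geq 2$, $|B|\geq 2$, and $|A|+|B|\leq n-k+1$; and
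\item no edge other than $f$ joins $A$ to $B$, and $V-(A\cup B)\subseteq N(A)\cap N(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G-f$ obtained by deleting $f$ has minimum degree at least $k$, but it is not $k$-connected. Hence its vertex set has a partition $(A,Z,B)$ such that $|Z|\leq k-1$, both $A$ and $B$ are nonempty, and $G-f$ has no edge between $A$ and $B$. By the bound on the minimum degree, $A\cup Z$ and $B\cup Z$ each have more than $k$ vertices, so $|A|,|B|\geq 2$.

If $f$ is a vertex, let $h=f$. If $f$ is an edge, then it joins $A$ to $B$ because $G-Z$ is connected, and we let $h$ be its end in $B$. In $G$, we have $N(A)\subseteq Z\cup\{h\}$. By Lemma~\ref{lem:basic}(i), equality holds and $|Z|=k-1$. Thus $f$ is an exit of $A$ with head $h$. The same argument applies to $B$, and (i)--(iii) follow.
\end{proof}

\section{A lemma for tight sets}

Suppose that certain subsets of $V$ are declared {\it small} in such a way that
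\begin{enumerate}
\item[(S1)] every subset of a small set is small, and
\item[(S2)] if $A$ and $B$ are small and $A\cap B\neq\emptyset$, then $|V-(A\cup B)|\geq k$.
\end{enumerate}
We shall use two such choices in Section~\ref{sec:degree}. By (S2) and Lemma~\ref{lem:basic}(i), every nonempty small set $A$ has $|N(A)|\geq k$. We call $A$ {\it tight} if it is nonempty and small and $|N(A)|=k$. If two tight sets $A$ and $B$ meet, then $|N(A\cup B)|\geq k$ for the same reason, so Lemma~\ref{lem:basic}(ii) shows that $A\cap B$ is tight.

\begin{lemma}\label{lem:count}
Let $D\subseteq Y$, and suppose that every member of $F\cup D$ is an exit of some tight set. Then at least $|F|+|D|$ vertices of $X$ lie in tight sets.
\end{lemma}

\begin{proof}
For each $f\in F\cup D$, choose a minimal tight set $A_f$ having $f$ as an exit. Let $K_f$ be the set of neighbors in $A_f$ of the head of $f$. Then $K_f\subseteq X\cap A_f$.

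\begin{sublemma}\label{sub:same}
If $K_f\cap K_g\neq\emptyset$, then $A_f=A_g$.
\end{sublemma}

Indeed, $A_f\cap A_g$ is tight and contains a neighbor of both heads, so it has both $f$ and $g$ as exits. By minimality, it equals both $A_f$ and $A_g$. Thus~\ref{sub:same} holds.

\medskip
Fix one of the chosen sets $A$. Let $\Phi=\{f\in F\cup D:A_f=A\}$ and $K=\bigcup_{f\in\Phi}K_f$. By~\ref{sub:same}, different sets $A$ give disjoint sets $K$. It therefore suffices to prove that $|K|\geq|\Phi|$.

Suppose $|K|<|\Phi|$. The members of $\Phi$ have $|\Phi|$ distinct heads in $N(A)$, and none of these has a neighbor in $A-K$. By Lemma~\ref{lem:basic}(iii),
\[
|N(A-K)|\leq k-|\Phi|+|K|<k.
\]
As $A-K$ is small, it must be empty. Hence $A=K\subseteq X$. A vertex of $A$ has more than $k=|N(A)|$ neighbors, so $A$ contains both ends of some edge $g\in F$. One end of $g$ is in $K_g$. This end also lies in $K$, so $A_g=A$ by~\ref{sub:same}. But $A_g$ contains only one end of its exit $g$, a contradiction.
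\end{proof}

\section{The minimum number of degree-$3$ vertices}\label{sec:degree}

We begin with the bound for general $k$.

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Call a set small if it has at most $(n-k+1)/2$ vertices. Then (S1) and (S2) hold. For each $f\in F\cup T$, the smaller of the two sets in Lemma~\ref{lem:sides} is tight. Hence $|F|+|T|\leq|X|$ by Lemma~\ref{lem:count}. A vertex of $Y-T$ has at most $k-1$ neighbors in $X$, so summing the degrees over $X$ gives
\[
(k+1)|X|\leq 2|F|+(k-1)|Y|+|T|\leq 2|X|+(k-1)|Y|.
\]
Therefore $|X|\leq|Y|$.
\end{proof}

When $k=3$, a different choice of small sets yields the exact additive constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:allk}, $G$ has a vertex $r$ of degree three. Now call a set small if it is disjoint from $N[r]$. Again (S1) and (S2) hold. Let
\[
D=\{y\in Y-\{r\}: N(y)\subseteq X\cup\{r\}\}.
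\]
We first show that every $f\in F\cup D$ is an exit of a tight set.

Suppose $f$ is a vertex of $D$ adjacent to $r$. Then $X\neq\emptyset$, so $n\geq5$ and the small set $A=V-N[r]$ is nonempty. Since $N(A)\subseteq N(r)$, the set $A$ is tight and $N(A)=N(r)$. Thus $f$ is an exit of $A$.

Otherwise, $f\in F\cup(T-\{r\})$, and we take $A$ and $B$ from Lemma~\ref{lem:sides}. Note that $r$ is neither $f$ nor an end of $f$. If $r$ lies in one of $A$ and $B$, then the other is small, and hence tight. If not, then $r\in N(A)\cap N(B)$. Having degree three, $r$ has exactly one neighbor $a$ in one of the two sets, say in $A$. The set $A'=A-\{a\}$ is nonempty and small, and Lemma~\ref{lem:basic}(iii) gives
\[
N(A')\subseteq (N(A)-\{r\})\cup\{a\}.
\]
The right side has three elements, so equality holds and $A'$ is tight. In particular, $N(A')$ contains the head of $f$, so $f$ is an exit of $A'$.

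We may now apply Lemma~\ref{lem:count}. No neighbor of $r$ lies in a tight set, so
\[
|F|+|D|\leq|X|-|X\cap N(r)|.
\]
In other words, $X\cup\{r\}$ spans at most $|X|-|D|$ edges. Each vertex of $Y-\{r\}$ has at most two neighbors in $X\cup\{r\}$, except that those in $D$ have three. Summing the degrees over $X\cup\{r\}$, we obtain
\[
4|X|+3\leq 2(|X|-|D|)+2(|Y|-1)+|D|.
\]
Hence $2|Y|\geq 2|X|+5$, and so $|Y|\geq|X|+3$. As $|X|+|Y|=n$, we conclude that $|Y|\geq (n+3)/2$.
\end{proof}

\section{The maximum number of edges}\label{sec:edges}

We now turn to Theorem~\ref{thm:edges}. Triangle-free graphs are handled by a direct count, and all other graphs by shrinking a triangle.

\subsection{Triangle-free graphs}

The next bound is known. It is the simplest case of an estimate in Krone's proof of~\cite[Theorem~3]{Krone}, which follows an argument of Mader~\cite{Mader-subgraphs}. We include the proof.

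\begin{lemma}\label{lem:triangle-free}
A triangle-free graph $H$ with $n\geq3$ vertices and no $3$-connected subgraph has at most $2n-4$ edges.
\end{lemma}

\begin{proof}
This is clear for $n=3$. If $n\geq4$, then $H$, not being $3$-connected, is the union of two subgraphs that share exactly two vertices and have orders $n_1,n_2\geq3$. As $n_1+n_2=n+2$, induction gives $|E(H)|\leq(2n_1-4)+(2n_2-4)=2n-4$.
\end{proof}

\subsection{Shrinking a triangle}

The only result that we use without proof is the following one of Halin~\cite{Halin}; see also~\cite[Section~2]{Kriesell}.

\begin{lemma}\label{lem:Halin}
In a minimally $3$-connected graph, at least two vertices of each triangle have degree three.
\end{lemma}

\begin{lemma}\label{lem:shrink}
Let $G$ be a super-minimally $3$-connected graph with at least five vertices, and let $C$ be the set of degree-$3$ vertices of some triangle. Form $G'$ from $G-C$ by adding a vertex $w$ adjacent to every vertex of $N(C)$. Then $w$ has degree three, and $G'$ is super-minimally $3$-connected.
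\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Halin}, $|C|\geq2$. If two vertices $a,b\in C$ had a common neighbor off the triangle, then $|N(\{a,b\})|=2$, contrary to Lemma~\ref{lem:basic}(i). Hence $w$ has degree three. Every other vertex keeps its degree, except that a vertex of the triangle outside $C$ loses one from a degree of at least four. Thus $G'$ has minimum degree at least three.

Suppose $G'$ has a vertex cut $Z$ with $|Z|\leq2$. Then $w\in Z$, since otherwise $Z$ is a vertex cut of $G$. Some component of $G'-Z$ contains at most one neighbor of $w$, and this component has at least two vertices. Its vertices that are not adjacent to $w$ form a nonempty set $P$ that is disjoint from $N_G[C]$ and has $|N_G(P)|\leq|Z-\{w\}|+1\leq2$. This contradicts Lemma~\ref{lem:basic}(i), so $G'$ is $3$-connected.

Now suppose $G'$ has a proper $3$-connected subgraph $H'$. Since $G'-w$ is a proper subgraph of $G$, the graph $H'$ contains $w$, and hence all three edges at $w$. Form a proper subgraph $H$ of $G$ from $H'-w$ by adding $C$ and all edges of $G$ that meet $C$. Let $Z$ be a set of at most two vertices of $H$. If $Z\cap C=\emptyset$, then $H-Z$ is connected, because $H'-Z$ is connected and $C$ is a clique. If $Z\cap C\neq\emptyset$, then $H-(C\cup Z)$ is connected, because it arises from $H'$ by deleting at most two vertices. In that case, the clique $C-Z$ is either empty or, by Lemma~\ref{lem:basic}(i), has a neighbor outside $C\cup Z$. Again $H-Z$ is connected. Thus $H$ is $3$-connected, a contradiction.
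\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
A wheel on $n$ vertices has $2n-2$ edges. It therefore suffices to show, by induction on $n$, that a super-minimally $3$-connected graph $G$ on $n$ vertices is a wheel or has at most $2n-3$ edges. If $n=4$, then $G$ is $K_4$, so assume $n\geq5$. If $G$ is triangle-free, then deleting any edge and applying Lemma~\ref{lem:triangle-free} gives $|E(G)|\leq 2n-3$.

Otherwise, choose a triangle $abz$ in which $a$ and $b$ have degree three, and take $C$, $G'$, and $w$ as in Lemma~\ref{lem:shrink}. If $|C|=3$, then
\[
|E(G)|=|E(G')|+3\leq 2(n-2)-2+3=2n-3.
\]
Hence we may assume that $C=\{a,b\}$, so $d_G(z)\geq4$. Then $G'$ has $n-1$ vertices and $|E(G)|-2$ edges. By induction, we are done unless $G'$ is a wheel.

If $z$ can be taken as the hub of $G'$, then $G$ arises from $G'$ by replacing the rim vertex $w$ with two consecutive rim vertices, so $G$ is a wheel. If not, then $G'$ is not $K_4$, and its hub $c$ has degree at least four and differs from $w$ and $z$. Let $u\neq w$ be a neighbor of $z$ on the rim. Then $czu$ is a triangle of $G$ in which both $c$ and $z$ have degree at least four, contrary to Lemma~\ref{lem:Halin}.
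\end{proof}

\end{document}
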